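\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Disclosure at Face Value:\\ A Short Proof of the Gains from Consumer Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consumer who controls her data can choose what to prove to each seller. Ali, Lewis, and Vasserman show that all-or-nothing disclosure never helps her against a monopolist, that partial disclosure can, and that under competition either technology can make every type strictly better off. We give a simpler proof of this theorem. First, any list of messages priced at face value supports an equilibrium if the sets of types who gain from them are disjoint. Second, when no rival charges more than his product's advantage, each firm faces a monopoly problem. A single verification therefore delivers all six of the original equilibrium constructions, and a single comparison of prices covers both competitive markets.
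\end{abstract}

\section{Introduction}

Privacy regulation increasingly lets consumers decide what sellers learn about them. Whether this helps is not obvious, because a seller can learn from silence as well as from data. \citet{ALV}, henceforth ALV, show that the answer turns on how finely consumers can disclose and on whether sellers compete.\footnote{Proposition numbers and comparisons of proofs refer to the arXiv version dated August 15, 2020.} Their proof proceeds case by case. For each market and technology, it specifies strategies and beliefs, and then rules out deviations by the consumer and by each firm, on and off the equilibrium path. We ask: \emph{is there one reason why all of these profiles are equilibria?}

There is, and it has two parts. First, suppose that a monopolist prices a list of messages at \emph{face value}, as if each conveyed only its literal content, and treats all other messages with maximal skepticism. If no type gains from two listed messages, then the consumer has nothing to weigh. Moreover, the types that could send a listed message but do not are irrelevant to its revenue, so its face-value price remains optimal. Second, if every rival charges at most his product's advantage over the next best product, then a firm's profit does not depend on what they charge. Competition among $n$ firms splits into $n$ monopoly problems.

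\paragraph{A Preview:} ALV spread their main theorem over several propositions. It makes three claims, each relative to uniform pricing.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item Against a monopolist, simple (all-or-nothing) evidence helps no type in any equilibrium. This is their Proposition 1 and our Proposition \ref{P-simple}.
\item Against a monopolist, rich evidence supports an efficient, Pareto-improving greedy segmentation. This is their Proposition 2 and our Proposition \ref{P-rich}.
\item Under competition, both technologies support pooling equilibria, which strictly benefit every type if the density is symmetric and log-concave. These are their Propositions 6--11 and our Propositions \ref{P-comp} and \ref{P-welfare}.
\end{enumerate}
We prove all three, for the same equilibria. Each construction reduces to naming a list:
\begin{center}
\begin{tabular}{lll}
\toprule
Equilibrium & In ALV & Listed messages\\
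\midrule
Monopoly, rich evidence & Proposition 2 & Greedy pools\\
Competition, full revelation & Proposition 5 & None\\
Competition, simple evidence & Propositions 6, 9 & Silence\\
Competition, rich evidence & Propositions 7, 10 & Greedy pools, by runner-up\\
\bottomrule
\end{tabular}
\end{center}
In the two middle rows there is no disjointness to check. In the other two it is built into the greedy algorithm.

\paragraph{Implications:} Besides removing the case analysis, the argument supplies two steps that the original leaves implicit. We show that the greedy cutoffs reach the bottom of the distribution, and we derive strict gains without assuming strict log-concavity. The approach also gives a short proof of ALV's two remaining propositions, on ex ante optimality (our Proposition \ref{P-opt}, which the main theorem does not use).

\paragraph{Relationship to Literature:} The models, the equilibria, the greedy algorithm, and the idea of ranking prices by their first-order conditions are due to ALV. That a monopoly price survives the removal of non-buyers also appears in their Efficiency Lemma, though they do not use it to verify these equilibria. Skeptical beliefs go back to \citet{G} and \citet{M}. \citet{GOZ} and \citet{Pram} also show how partial disclosure benefits a party who faces market power.

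Closest to our first step is \citet{AKZ}. They observe that when full revelation is the sender's worst outcome, skeptical beliefs can sustain segmentations, and they use this to approximate any information-design payoff. Their result allows arbitrary closed messages and concerns ex ante payoffs. The claims here are exact, hold type by type, and require convex or all-or-nothing messages.

Our second step adapts an idea from information design. \citet{EGKL} and \citet{BBM} have the efficient firm act as a monopolist over the consumer's residual valuation while rivals price at cost, and \citet{AKZ} argue that disclosure can approach the resulting payoffs. The complete-information version is in \citet{TV}. \citet{CN} and \citet{RZ} obtain log-concave demand from the theorem of \citet{Prekopa}. Our contribution is to combine these ingredients into one criterion that covers all of ALV's constructions.

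\paragraph{Outline:} Section \ref{S-ex} gives two examples. Section \ref{S-mon} treats monopoly, Section \ref{S-comp} treats competition, and Section \ref{S-end} concludes. Proofs are in the Appendix.

\section{Two Examples}\label{S-ex}

\subsection{A Monopolist}
Let the consumer's value be uniform on $[0,1]$, and list the messages $[0,1],[0,\frac12],[0,\frac14],\ldots$. Taken at face value, they call for prices $\frac12,\frac14,\frac18,\ldots$. The types that can send them and gain from doing so are $(\frac12,1],(\frac14,\frac12],(\frac18,\frac14],\ldots$. These sets are disjoint, so each positive type sends the one message that leaves her a surplus. The seller meets exactly the buyers he counted on when he set each price. This is ALV's Zeno Partition.

\subsection{Bertrand Competition}
Let the consumer's location $t$ be uniform on $[-1,1]$, with a firm at each end and unit transportation cost. When the left firm's product is free, she would pay at most $\max\{2t,0\}$ for the right firm's. Treat the right firm as a monopolist facing this valuation, and list only the silent message $[-1,1]$. Its face-value price maximizes $p(2-p)/4$ and equals $1$. So types $t\geq\frac12$ conceal their location from this firm, and the others reveal it for a lower quote. The left firm is symmetric. Nobody pays more than $1$, whereas the uniform price is $2$.

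\section{Disclosure to a Monopolist}\label{S-mon}

\subsection{Environment}
\paragraph{The Pricing Problem.} The consumer's type $t$ has distribution $\mu$, whose support $T\subseteq\mathbb R^k$ is compact and convex. She wants one unit and values it at $v(t)\geq0$, where $v$ is continuous and its distribution has no atoms in $(0,\infty)$.\footnote{ALV do not list continuity as an assumption. We use only three of its consequences, all of which their construction also uses: sublevel sets are closed, $v$ attains a maximum on each message, and the least value of $v$ is the bottom of its support.} Production is costless. The revenue from quoting $p\geq0$ to a set of types $S$ is
\[
r(p,S)\equiv p\,\mu(\{t\in S:v(t)>p\}).
\]
It is continuous in $p$, and unchanged if the inequality is made weak.

In ALV's \emph{monopoly model}, $v$ is also quasiconvex and has no atom at $0$. We write $[\underline v,\overline v]$ for its range and $p^*$ for the lowest maximizer of $r(\cdot,T)$. Propositions \ref{P-simple}--\ref{P-opt} concern this model. The lemmas do not impose its two extra assumptions, which lets us reuse them under competition.

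\paragraph{The Disclosure Game.} A message is a nonempty closed convex subset of $T$. With \textbf{simple} evidence, type $t$ can send $\{t\}$ or $T$. With \textbf{rich} evidence, she can send any message containing $t$. The seller sees the message and quotes a price, and the consumer buys if that price is at most $v(t)$. Equilibrium means Perfect Bayesian Equilibrium: both parties are sequentially rational, beliefs form a regular conditional distribution of the type given the message, and every belief is concentrated on types able to send that message.

\subsection{Pricing at Face Value}
A \textbf{pool} is a message $M$, allowed by the technology, with $\mu(M\cap\{v>0\})>0$. Its \textbf{face-value price} $p(M)$ is the lowest maximizer of $r(\cdot,M)$, and its \textbf{buyers} are
\[
B(M)\equiv\{t\in M:v(t)>p(M)\}.
\]
Both $p(M)$ and $\mu(B(M))$ are positive. A \textbf{packing} is a countable family of pools whose buyer sets overlap only in null sets, with no type in infinitely many of them. It defines the pricing rule
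\[
\pi(M)\equiv\begin{cases}p(M)&\text{if $M$ is in the packing,}\\ \max_{t\in M}v(t)&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Packing Lemma]\label{L-pack}
For any packing, $\pi$ forms an equilibrium with any measurable strategy in which each type sends a cheapest message. A type that is a buyer of some pool in the packing sends such a pool and pays less than $v(t)$. Every other type pays $v(t)$.
\end{lemma}

\subsection{No Gains from Simple Evidence}
\begin{proposition}\label{P-simple}
With simple evidence, no equilibrium gives any type $t$ more than $\max\{v(t)-p^*,0\}$.
\end{proposition}
A discount for silence would attract every type that values the good above the discounted price. The seller would then be back to his original problem, in which that price is too low.

\subsection{Pareto Gains from Rich Evidence}
Let $C$ be a pool on which $v$ is quasiconvex, with least value $a$ and greatest value $b$. Suppose that the distribution of $v$ conditional on $C$ is atomless and has $a$ in its support. Set $p_0=b$ and, so long as $p_{s-1}>a$, define the \textbf{greedy pools} of $C$ and their prices by
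\[
M_s\equiv C\cap\{v\leq p_{s-1}\},\qquad p_s\equiv p(M_s).
\]

\begin{lemma}[Greedy Lemma]\label{L-greedy}
The prices satisfy $a\leq p_s<p_{s-1}$, and the buyer sets $B(M_s)=C\cap\{p_s<v\leq p_{s-1}\}$ partition $C\cap\{v>a\}$.
\end{lemma}

Taking $C=T$ gives ALV's segmentation.

\begin{proposition}\label{P-rich}
With rich evidence, there is an equilibrium in which types with $p_s<v(t)\leq p_{s-1}$ send $M_s$ and buy at $p_s$, while types with $v(t)=\underline v$ send $\{v=\underline v\}$ and buy at $\underline v$. Relative to uniform pricing, neither the seller nor any type loses, and every type with $\underline v<v(t)\leq p^*$ strictly gains.
\end{proposition}

\subsection{Optimal Segmentation}
With one-dimensional types, packings account for all of the consumer's equilibrium payoffs. Like ALV, we consider pure strategies here.

\begin{proposition}\label{P-opt}
Let $T=[\underline v,\overline v]$ and $v(t)=t$, and let evidence be rich.
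\begin{enumerate}[noitemsep,label=(\alph*)]
\item For every equilibrium there is another, giving almost every type the same payoff, of the following form. Types in each of countably many disjoint intervals $(a,b]$ send $[a,b]$ and pay $a$. All other types reveal themselves and pay $t$.
\item If $t$ has cdf $t^\theta$ on $[0,1]$ with $\theta>0$, the greedy equilibrium maximizes ex ante consumer surplus among equilibria.
\end{enumerate}
\end{proposition}
Part (b) follows from scale invariance. The consumer's share of the surplus in $[a,b]$ increases in $b/a$, and the greedy algorithm makes this ratio as large as the seller will tolerate.

\section{How Competition Reduces to Monopoly}\label{S-comp}

\subsection{Environment}
There are $n\geq2$ firms, and type $t$ values firm $i$'s product at $u_i(t)\geq0$. Types have a positive continuous density $f$ on $T$. We treat ALV's two markets together.
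\begin{itemize}[noitemsep]
\item \textbf{Duopoly:} $T=[-1,1]$, the firms are at $\ell_L=-1$ and $\ell_R=1$, and $u_i(t)=V-|t-\ell_i|$ with $V\geq2$.
\item \textbf{Oligopoly:} $T=[\underline t,\overline t]^n$ with $0<\underline t<\overline t$, and $u_i(t)=t_i$.
\end{itemize}
The consumer sends each firm a private message, and the firms then set prices simultaneously. She takes a best offer if it yields a nonnegative payoff, breaking ties toward the product she values most. A firm believes that each type has sent his rivals her equilibrium messages.

A \emph{favorite} of type $t$ is a firm with the highest $u_i(t)$. Firm $i$'s \emph{advantage}, and the consumer's \emph{residual valuation} for his product, are
\[
x_i\equiv u_i-\max_{j\neq i}u_j,\qquad v_i\equiv\max\{x_i,0\}.
\]
Each $v_i$ is continuous and has no atoms in $(0,\infty)$, so the definitions and lemmas of Section \ref{S-mon} apply to it. We write $r_i$ and $p_i(M)$ for the associated revenue and face-value price.

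\subsection{Equilibria with Simple and Rich Evidence}

\begin{lemma}[Separation Lemma]\label{L-sep}
For each firm $i$, take an equilibrium from Lemma \ref{L-pack} for the valuation $v_i$. Played side by side, these disclosure and pricing strategies form an equilibrium of the competitive game, in which every type buys from a favorite.
\end{lemma}

For rich evidence we need regions on which $v_i$ is quasiconvex. In the duopoly, firm $i$ has one \textbf{cell}, $\{t:t\ell_i\geq0\}$, on which $v_i=2t\ell_i$. In the oligopoly, he has a cell for each runner-up $j\neq i$,
\[
\{t\in T:t_i\geq t_j\geq t_h\text{ for all }h\neq i\},
\]
on which $v_i=t_i-t_j$. His cells overlap in null sets and cover the types for whom he is a favorite. Each is a convex body on which $v_i$ is linear and nonconstant with least value $0$, so Lemma \ref{L-greedy} applies.

\begin{proposition}\label{P-comp}
In both markets, each of the following is an equilibrium in which every type buys from a favorite.
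\begin{enumerate}[label=(\alph*)]
\item With either technology: type $t$ sends $\{t\}$ to every firm, and firm $i$ quotes $v_i(t)$.
\item With simple evidence: if $v_i(t)\geq p_i(T)$, type $t$ sends $T$ to firm $i$, who quotes $p_i(T)$. Otherwise she sends him $\{t\}$, and he quotes $v_i(t)$.
\item With rich evidence: form the greedy pools of every cell. If $v_i(t)>0$, type $t$ sends all firms a cheapest pool $M$ of firm $i$ among those of which she is a buyer. Firm $i$ quotes $p_i(M)$ and his rivals quote $0$. A type with several favorites takes a cell $C$ containing her, say of firm $i$, and sends $C\cap\{v_i=0\}$ to all firms, who all quote $0$.
\end{enumerate}
\end{proposition}
These are the equilibria of ALV.\footnote{Two conventions differ in (c). In the duopoly, ALV trim $M_s$ to the interval $M_s\cap\{v_i\geq p_s\}$. Trimming preserves revenue at $p_s$ and raises it nowhere, so it changes neither the face-value price nor the buyers, and our proof applies unchanged. In the oligopoly, they assign ties to cells by index, which produces sets that need not be closed. We use the closures and let the null set of boundary types choose a cheapest pool. If their sets are admitted as messages, they too form a packing, and our proof yields their strategy exactly.} In (b) and (c), no type pays more than she does under the perfect price discrimination of (a).

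\subsection{Benefits of Personalized Pricing}
In the benchmark, the firms post uniform prices and, as in ALV, the market is fully covered: the consumer always buys from one of them. The density is \emph{symmetric} if it is even in the duopoly, and invariant to permuting coordinates in the oligopoly.

\begin{proposition}\label{P-welfare}
Let $f$ be symmetric and log-concave. Then the benchmark has a unique symmetric pure-strategy equilibrium, and every type is strictly better off in equilibria (b) and (c) of Proposition \ref{P-comp} than in that equilibrium.
\end{proposition}
The highest price paid under disclosure is a best response to rivals who charge $0$. The benchmark price is a best response to rivals who charge that same positive price. Log-concavity ranks the two.

\section{Conclusion}\label{S-end}
ALV's equilibria have a common form: each firm takes some messages at face value, and almost no type has a use for two of them. The evidence technology determines which lists are possible, and competition determines which valuation a firm is pricing. Simple evidence allows only one listed message. For a monopolist, its price is the uniform price. For a competitor, it is the price he would set against free rival products, which is why the same technology can then help everyone.

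\appendix
\section{Appendix}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Lemma \ref{L-pack}]
A singleton is never a pool, so $\{t\}$ costs $v(t)$. A message $M\ni t$ costs less than $v(t)$ exactly when $M$ is in the packing and $t\in B(M)$. Hence cheapest messages exist and are as described, and sending one is optimal.

If $M$ is in the packing, its set of senders $S\subseteq M$ contains almost all of $B(M)$. So $\mu(S)>0$, and $p(M)$ is optimal because, for every $p$,
\[
r(p,S)\leq r(p,M)\leq r(p(M),M)=r(p(M),S).
\]
If $M$ is not in the packing, any sender $t$ has $v(t)\geq\pi(M)=\max_Mv$. Beliefs can therefore be concentrated on $\arg\max_Mv$, by Bayes' rule on the path and by choice off it. This makes $\pi(M)$ optimal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-simple}]
Revealing one's type yields $0$. Let $q$ be the lowest point in the support of the price that follows $T$, and suppose $q<p^*$. Every type with $v(t)>q$ strictly prefers to send $T$, so the seller's revenue after $T$ is a positive multiple of $r(p,T)$ on $p\geq q$. All prices in $[q,p^*)$ are then strictly worse than $p^*$, contradicting the definition of $q$.
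\end{proof}

\begin{proof}[Proof of Lemma \ref{L-greedy}]
Each $M_s$ is a pool, because $v$ is quasiconvex on $C$ and $p_{s-1}>a$. Prices below $a$ earn less than $a$ does, and prices from $p_{s-1}$ up earn nothing. So $a\leq p_s<p_{s-1}$, and the buyer sets are disjoint. If they miss a type in $C$ with value $c>a$, then $p_s\geq c$ for all $s$ and the algorithm never stops. Choose $q\in(a,c)$ with $\mu(C\cap\{q<v\leq c\})>0$. For every $s$,
\[
q\,\mu(C\cap\{q<v\leq c\})\leq r(q,M_s)\leq r(p_s,M_s)\leq b\,\mu(B(M_s)),
\]
which is impossible for infinitely many disjoint sets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-rich}]
By Lemma \ref{L-greedy}, the greedy pools of $T$ are a packing whose buyers are the types with $v>\underline v$. The message $\{v=\underline v\}=\{v\leq\underline v\}$ costs $\underline v$, so it is cheapest for the rest. Lemma \ref{L-pack} gives the equilibrium. Since $p_1=p^*$, types above $p^*$ trade as under uniform pricing. All others had payoff $0$, and those above $\underline v$ now pay less than their value.
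\end{proof}

\begin{proof}[Proof of Lemma \ref{L-sep}]
By Lemma \ref{L-pack}, each firm $j$ quotes every type $t$ at most $v_j(t)$. A favorite $j$ therefore offers her at least
\[
u_j(t)-v_j(t)=\max_{h\neq j}u_h(t)\geq0,
\]
so she buys from a favorite. Her messages are optimal because they minimize every price.

Now let firm $i$ quote type $t$ any $p>0$. If $v_i(t)=0$, some rival is a favorite and offers her at least $u_i(t)$, so $i$ does not sell. If $v_i(t)>0$, every rival has $v_j(t)=0$ and quotes $0$, so $i$ sells exactly when $p\leq v_i(t)$. Thus, under any belief about $t$, his profit at every price is that of a monopolist facing $v_i$. His prices are optimal by Lemma \ref{L-pack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-comp}]
Give firm $i$ the empty packing in (a), the packing $\{T\}$ in (b), and the greedy pools of his cells in (c). By Lemma \ref{L-greedy}, the last is a packing whose buyers are the types with $v_i>0$. In each case, his buyers send him a cheapest pool. Every other type sends him a message costing $v_i(t)$: in (c), this is because $v_i$ vanishes on her message. All messages are thus cheapest, and Lemma \ref{L-sep} applies.
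\end{proof}

\begin{proof}[Proof of Proposition \ref{P-welfare}]
By symmetry, the advantages $x_i$ share a density $g$. In the duopoly, $g(z)=f(z/2)/2$, and we set $d=2$. In the oligopoly, we set $d=\overline t-\underline t$, extend $f$ by zero, and sum over the identity of the best rival:
\[
g(z)=(n-1)\int f(y_2+z,y_2,\ldots,y_n)\,\mathbf 1\{y_2\geq y_h\text{ for all }h\geq2\}\,dy_2\cdots dy_n .
\]
The integrand is log-concave in $(z,y)$, and integrating out variables preserves log-concavity \citep{Prekopa}.\footnote{For completeness, here is the standard proof for a bounded, compactly supported, log-concave $\varphi(z,y)$. By iteration we may take $y\in\mathbb R$. Let $G(z)=\int\varphi(z,y)\,dy$ be positive at $z_0$ and $z_1$, and fix $\lambda\in(0,1)$. Put $z=(1-\lambda)z_0+\lambda z_1$, $m_j=\sup\varphi(z_j,\cdot)$, and $m=m_0^{1-\lambda}m_1^\lambda$. For $s\in(0,1)$, the sets $I_j=\{\varphi(z_j,\cdot)>sm_j\}$ are nonempty intervals. We have $\varphi(z,\cdot)>sm$ on $(1-\lambda)I_0+\lambda I_1$, whose length is $(1-\lambda)|I_0|+\lambda|I_1|$. Integrating over $s$ and using the AM--GM inequality, $G(z)/m\geq(1-\lambda)G(z_0)/m_0+\lambda G(z_1)/m_1\geq G(z_0)^{1-\lambda}G(z_1)^\lambda/m$.} So in both markets $g$ is log-concave. It vanishes outside $[-d,d]$ and is positive, hence continuous, on $(-d,d)$. Let $Q(z)\equiv\mu(\{x_i>z\})$. On $(-d,d)$, the ratio
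\[
H(z)\equiv\frac{Q(z)}{g(z)}=\int_0^{d-z}\frac{g(z+y)}{g(z)}\,dy
\]
is \emph{strictly} decreasing: the integrand is positive and nonincreasing in $z$, and the range of integration shrinks.

If all rivals charge $c$, a firm charging $p$ earns $pQ(p-c)$. This is continuous in $p$, equals $p$ for $p\leq c-d$, and equals $0$ for $p\geq c+d$. In between, its derivative has the sign of $H(p-c)-p$, which decreases in $p$. Hence $c$ is a best response to itself if and only if $c=H(0)$, and this is the benchmark price. The price $p_i(T)\in(0,d)$ is a best response to $c=0$, so
\[
p_i(T)=H(p_i(T))<H(0).
\]
In (b), nobody pays firm $i$ more than $p_i(T)$. In (c), the highest greedy price of his cell $C$ is $p_i(C)$. By symmetry his $n-1$ cells have the same revenue function, so $r_i(\cdot,T)=(n-1)\,r_i(\cdot,C)$ and $p_i(C)=p_i(T)$. In both equilibria, then, every type buys from a favorite, as she does in the benchmark, and pays strictly less.
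\end{proof}

\subsection{Optimal Segmentation}

\begin{proof}[Proof of Proposition \ref{P-opt}]
(a) Let $P(t)$ be the price quoted to type $t$. The seller never prices below the bottom of a message, so if $P(t)<t$, then $t$'s message contains $[P(t),t]$. The types in this interval can imitate her, and therefore
\begin{equation}\label{E-imitate}
P\leq P(t)\quad\text{on }(P(t),t].
\end{equation}
Call a price $a$ \emph{regular} if the conditional distribution of $t$ given $P(t)=a$ is concentrated on positive types quoted $a$, and $a$ is optimal against it. Averaging the seller's optimality condition over messages with the same price shows that almost every type is quoted a regular price. For regular $a$, every interval $[a,a+\varepsilon)$ contains a type quoted $a$, since otherwise $a+\varepsilon$ would earn more. By \eqref{E-imitate}, no interval $(P(t),t)$ contains a regular price.

For each regular $a$, let $b=\sup\{t:P(t)=a\}$, and keep the pairs with $b>a$. No interval $(a,b)$ contains a regular price, so the intervals $(a,b]$ are disjoint and hence countable in number. Almost every type outside them has payoff $0$. A type $t\in(a,b)$ has $P(t)\leq a$ by \eqref{E-imitate}, and $P(t)\geq a$ because $a\notin(P(t),t)$. So, up to endpoints, $(a,b)$ is the set of types that are quoted $a$ and accept. Regularity then gives $p([a,b])=a$. The messages $[a,b]$ form a packing, and Lemma \ref{L-pack} gives the required equilibrium.

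(b) By (a), it suffices to minimize the expected price over equilibria of that form. The revenue $p(b^\theta-p^\theta)$ is single-peaked at $b/\gamma$, where $\gamma=(1+\theta)^{1/\theta}$. So every pool has $b/a\leq\gamma$. Within a pool, $t/a$ has density proportional to $y^{\theta-1}$ on $[1,b/a]$. Its mean increases in $b/a$; let $\kappa>1$ be the mean when $b/a=\gamma$. Each pool then pays at least $1/\kappa$ times its average value, and each revealed type pays $t\geq t/\kappa$. The expected price is thus at least $\mathbb E[t]/\kappa$. The greedy segments cover $(0,1]$ and all have $b/a=\gamma$, so they attain this bound.
\end{proof}

\end{document}
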